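\documentclass[10pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ $\Box$\medskip}
\numberwithin{equation}{section}

\newcommand{\E}{\hat{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sol}{\mathfrak{S}}

\begin{document}

\title{A Short Proof of Existence and Uniqueness for Backward SDEs Driven by
$G$-Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu, Ji, Peng and Song proved that, for Lipschitz generators $f$ and $g$, the
equation
\[
Y_t=\xi+\int_t^T f(s,Y_s,Z_s)ds+\int_t^T g(s,Y_s,Z_s)d\langle B\rangle_s
-\int_t^T Z_s dB_s-(K_T-K_t)
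\]
has exactly one solution $(Y,Z,K)$ with $K$ a decreasing $G$-martingale. We give
a short proof of their theorem, under the same hypotheses and in every dimension.
It rests on an explicit backward recursion whose errors telescope. No regularity
theory for fully nonlinear PDEs is used, and the $G$-martingale decomposition is
proved along the way.
\end{abstract}

\textbf{MSC-classification}: 60H10, 60H30

\section{Introduction}

On the Wiener space, a backward stochastic differential equation (BSDE) with a
Lipschitz generator is solved in two moves, as in Pardoux and Peng
\cite[1990]{PP90}. The martingale representation theorem handles generators that
do not depend on the unknowns $(Y,Z)$, and Picard iteration does the rest.

Peng's $G$-expectation (see \cite{P19}) replaces the Wiener measure by a
non-dominated family of laws describing an uncertain volatility. The first move
has a counterpart in this setting. By work of Peng \cite[2007]{P07}, Soner, Touzi
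and Zhang \cite[2011]{STZ11} and Song \cite[2011]{Song11}, a sufficiently
integrable $G$-martingale is the sum of a constant, an It\^o integral and a
decreasing $G$-martingale $K$. The corresponding BSDE, called a $G$-BSDE, is
\begin{equation}\label{bsde}
\begin{split}
Y_t={}&\xi+\int_t^T f(s,Y_s,Z_s)ds+\int_t^T g(s,Y_s,Z_s)d\langle B\rangle_s\\
&-\int_t^T Z_s dB_s-(K_T-K_t).
\end{split}
\end{equation}
The second move meets an obstacle. Because of $K$, It\^o's formula bounds the
distance between two $Z$'s only by the \emph{square root} of the distance between
the two $Y$'s, and this gives no contraction.

Hu, Ji, Peng and Song \cite[2014]{HJPS} proved that (\ref{bsde}) is nevertheless
well posed. They solve a smooth Markovian equation by means of Krylov's
$C^{1+\alpha/2,2+\alpha}$ estimate for fully nonlinear parabolic equations
\cite{Kr87}. They then paste such solutions together, using partitions of unity
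and an extension of the conditional $G$-expectation to discontinuous random
variables. Four further approximations of the generator lead to the general case.

The purpose of this paper is a simpler proof of their result
\cite[Theorems 4.1 and 4.2]{HJPS}, stated below as Theorem \ref{main}. It is
based on two observations.

The first is that one Picard step on each short interval is enough. Suppose that
the generators are bounded, and cut $[0,T]$ into intervals of length $\delta$.
Going backwards, on each interval we solve the equation with zero generators,
insert the result in $f$ and $g$, and solve once more. The second solution moves
$Y$ by $O(\delta)$, uniformly in $\omega$. The mean square change of $Z$ on the
interval is then at most a constant times $\delta^2$, plus a constant times
$\delta$ times the mean decrease of $K$ \emph{on that interval}. These decreases
telescope, so we have solved (\ref{bsde}) up to an error $O(\sqrt\delta)$.

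The second is that the equation with zero generators requires no smooth solution
of the $G$-heat equation. Mollification in space preserves the supermartingale
property under every law of the family. For a smooth supermartingale the
decomposition follows from Taylor's formula, and the square root estimate is
sufficient to remove the mollification.

We now describe the relation to earlier work. Later existence proofs, for
quadratic generators \cite{HLS} and for degenerate $G$ \cite{HJL}, keep the fully
nonlinear PDE as their starting point. Fan \cite{Fan} proposes a contraction
argument under a strong additional condition. Soner, Touzi and Zhang
\cite[2012]{STZ12} solve the closely related second order BSDEs by dynamic
programming, but their notion of solution does not ask for membership in the
spaces $S_G^\alpha$, $H_G^\alpha$ and $L_G^\alpha$. Backward time stepping is a
standard numerical device. For fully nonlinear equations it is used in
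\cite{PT,JH} to approximate a solution already known to exist. We know of no
earlier existence proof for (\ref{bsde}) by the telescoping argument above.

The auxiliary estimates are known, and we include their proofs. Lemma \ref{doob}
is due to \cite{Song11,STZ11}; our proof is the stopping argument given in
\cite{HJL}, with the indicators smoothed. Lemma \ref{energy} is the square root
estimate of \cite{Song11,STZ11,HJPS}. Proposition \ref{stab} is a form of the
stability estimate of \cite{HJPS,HJL}. We prove it by the linearization of
\cite{EPQ}, applied under each law as in \cite{STZ12}, so that no $G$-martingale
property of integrals against $K$ is needed. The mollification of supersolutions
of convex equations is borrowed from Krylov's analysis of difference schemes
\cite{Kr00}; see also \cite{BT} for a related decomposition of concave
functionals.

Section 2 collects the basic facts on $G$-expectation. Section 3 contains one
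estimate for $Z$ and one for $Y$. The theorem is proved in Section 4.

\section{Preliminaries}

Apart from classical stochastic calculus, we take for granted only the
foundational material recalled in this section; see \cite{P19,DHP}.

Let $\Omega_T=C_0([0,T];\R^d)$, with canonical process $B$ and natural filtration
$(\mathcal F_t)$. Let $G(A)=\frac12\sup_{\gamma\in\Sigma}\mathrm{tr}[\gamma A]$,
where $\Sigma$ is a set of symmetric matrices with
$\underline\sigma^2I\le\gamma\le\overline\sigma^2I$. As in \cite{HJPS}, we assume
$\underline\sigma>0$. Write $L_{ip}(\Omega_t)$ for the bounded Lipschitz
functions of finitely many $B_s$, $s\le t$. For $p\ge1$, $L_G^p(\Omega_t)$ is its
completion under $\|\zeta\|_p=\E[|\zeta|^p]^{1/p}$, where $\E$ is the
$G$-expectation.

The conditional $G$-expectation is defined by
\begin{equation}\label{cond}
\E_t[\varphi(U,V)]=\E[\varphi(x,V)]\big|_{x=U}
\end{equation}
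when $\varphi$ is bounded and Lipschitz, $U$ consists of values of $B$ up to time
$t$, and $V$ consists of increments after $t$. It extends to a contraction from
$L_G^1(\Omega_T)$ to $L_G^1(\Omega_t)$. It is monotone and subadditive, satisfies
Jensen's inequality and the tower property, and
\begin{equation}\label{pull}
\E_t[\eta+\chi\zeta]=\eta+\chi\E_t[\zeta]
\quad\text{for }\eta,\chi\in L_G^1(\Omega_t),\ \chi\ge0\text{ bounded}.
\end{equation}
A process $M$ with $M_t\in L_G^1(\Omega_t)$ is a \emph{$G$-martingale} if
$\E_s[M_t]=M_s$ for $s\le t$.

\begin{theorem}[\cite{DHP,P19}]\label{rep}
There is a set $\PP$ of probability measures on $\Omega_T$ such that
$\E[\zeta]=\sup_{P\in\PP}E^P[\zeta]$ for $\zeta\in L_G^1(\Omega_T)$. Under each
$P\in\PP$, $B$ is a martingale and $d\langle B\rangle_t=a_tdt$ with
$\underline\sigma^2I\le a_t\le\overline\sigma^2I$.
\end{theorem}

This supremum also defines $\E$ and $\|\cdot\|_p$ outside $L_G^1(\Omega_T)$.
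Unless a measure has been fixed, relations between random variables hold
quasi-surely, that is, $P$-a.s.\ for every $P\in\PP$. With
$E_t^P=E^P[\,\cdot\,|\mathcal F_t]$ we have
\begin{equation}\label{dom}
E_t^P[\zeta]\le\E_t[\zeta]\quad P\text{-a.s.},\qquad \zeta\in L_G^1(\Omega_T),
\end{equation}
because $E^P[\chi(\zeta-\E_t[\zeta])]\le\E[\chi(\zeta-\E_t[\zeta])]=0$ for all
nonnegative $\chi\in L_{ip}(\Omega_t)$.

We use the following notation, componentwise for vector-valued processes.
\begin{itemize}
\item $M_G^p$ and $H_G^p$ are the completions of the step processes
$\sum_j\zeta_jI_{[t_j,t_{j+1})}$, $\zeta_j\in L_{ip}(\Omega_{t_j})$, under the
norms $\E[\int_0^T|\eta_s|^pds]^{1/p}$ and
$\|\eta\|_{H^p}=\|(\int_0^T|\eta_s|^2ds)^{1/2}\|_p$, respectively.
\item $S_G^p$ is the completion of the processes
$h(t,B_{t\wedge t_1},\dots,B_{t\wedge t_k})$, with $h$ bounded and Lipschitz,
under $\|\eta\|_{S^p}=\|\eta_*\|_p$, where $\eta_*=\sup_t|\eta_t|$.
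\item $[\eta]_p=\|\int_0^T|\eta_s|ds\|_p$.
\item $Q_t=(t,\langle B\rangle_t)$. Thus $dQ_t=\dot Q_tdt$ with
$|\dot Q_t|\le\kappa$ for a constant $\kappa$. For $\phi$ with values in
$\R\times\R^{d\times d}$ we write $\int\phi\,dQ=\int\phi\cdot\dot Q\,ds$.
\end{itemize}

The following routine facts are used without comment. The spaces $L_G^p$ and
$M_G^p$ are stable under Lipschitz maps. By truncation, a bounded element of
$M_G^1$ lies in every $M_G^p$, and an element $\zeta$ of $L_G^1$ with
$\|\zeta\|_q<\infty$ lies in $L_G^p$ for $p<q$. We have
$S_G^p\subset H_G^p\subset M_G^1$, and each $X\in S_G^p$ is continuous with
$X_t\in L_G^p(\Omega_t)$. For $Z\in H_G^p$ and $\phi\in M_G^p$, the integrals
$\int_0^\cdot ZdB$ and $\int_0^\cdot\phi\,dQ$ belong to $S_G^p$ and agree with
the usual ones under each $P$. Moreover,
\begin{equation}\label{sym}
\E_s\Big[\zeta+\int_s^tZ_udB_u\Big]=\E_s[\zeta],\qquad\zeta\in L_G^1(\Omega_T).
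\end{equation}

\begin{lemma}\label{doob}
Let $1\le p<q$, $\zeta\in L_G^q(\Omega_T)$, and let $\mathbb T\subset[0,T]$ be
countable. Then
\[
\E\Big[\sup_{t\in\mathbb T}\E_t[|\zeta|^p]\Big]\le C_{p,q}\|\zeta\|_q^p .
\]
\end{lemma}

\begin{proof}
Assume $\|\zeta\|_q=1$ and let $M_t=\E_t[|\zeta|^q]$. Given $\lambda>0$ and
$t_1<\dots<t_k$, put
\[
\chi_i=(M_{t_i}/\lambda-1)^+\wedge1,\qquad U_k=\chi_k,\qquad
U_i=\chi_i+(1-\chi_i)U_{i+1}.
\]
Since $\lambda\chi_i\le\chi_iM_{t_i}$, backward induction with (\ref{pull}) gives
$\lambda\E_{t_i}[U_i]\le M_{t_i}$. Hence $\E[U_1]\le1/\lambda$. Now $U_1\ge0$, and
$U_1=1$ when $\max_iM_{t_i}>2\lambda$. Therefore
$P(\sup_{\mathbb T}M>2\lambda)\le1/\lambda$ for every $P\in\PP$. As
$\E_t[|\zeta|^p]\le M_t^{p/q}$ and $p/q<1$, integrating this tail bound proves
the lemma.
\end{proof}

\section{A priori estimates}

Put $F=(f,g):[0,T]\times\Omega_T\times\R\times\R^d\to\R\times\R^{d\times d}$, so
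that the two generator terms in (\ref{bsde}) become
$\int_t^TF(s,Y_s,Z_s)dQ_s$. The hypotheses are those of \cite{HJPS}: for some
$\beta>1$ and $L>0$,
\begin{description}
\item[(H1)] $F(\cdot,y,z)\in M_G^\beta$ for all $(y,z)$;
\item[(H2)] $|F(t,\omega,y,z)-F(t,\omega,y',z')|\le L(|y-y'|+|z-z'|)$.
\end{description}
They imply that $F(\cdot,Y,Z)\in M_G^1$ for $Y,Z\in M_G^1$. Indeed, by (H2) it is
enough to consider bounded step processes. If $(y_j,z_j)$ is a finite
$\varepsilon$-net of their range, each component $F^k(\cdot,Y,Z)$ is within
$2L\varepsilon$ of
$\min_j\{F^k(\cdot,y_j,z_j)+L|Y-y_j|+L|Z-z_j|\}\in M_G^1$.

\begin{definition}\label{def}
Let $\Sol_G^p$ be the set of triples $(Y,Z,K)$ in which $Y\in S_G^p$,
$Z\in H_G^p$, and $K$ is a decreasing (that is, nonincreasing) $G$-martingale
with $K_0=0$ and $K_T\in L_G^p(\Omega_T)$. Such a triple has \emph{defect}
$r\in M_G^1$ for $F$ if
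\[
Y_t=Y_T+\int_t^T\big(F(s,Y_s,Z_s)+r_s\big)dQ_s-\int_t^TZ_sdB_s-(K_T-K_t),
\quad 0\le t\le T.
\]
A \emph{solution} of (\ref{bsde}) is a triple in $\Sol_G^p$, for some $p>1$, with
$Y_T=\xi$ and defect $0$.
\end{definition}

The first estimate shows that $Y$ controls $Z$. It uses only the monotonicity of
$K$.

\begin{lemma}\label{energy}
Let $p>1$, and let $Y^n\in S_G^p$, $Z^n\in H_G^p$ and $\phi^n\in M_G^1$ be such
that
\[
K^n=Y^n-Y_0^n+\int_0^\cdot\phi^ndQ-\int_0^\cdot Z^ndB
\]
is decreasing. Assume that $[\phi^n]_p\le c(1+\|Z^n\|_{H^p})$ with $c$
independent of $n$. If $(Y^n)$ is bounded in $S_G^p$, then $(Z^n)$ is bounded in
$H_G^p$. If $(Y^n)$ is Cauchy in $S_G^p$, then $(Z^n)$ is Cauchy in $H_G^p$.
\end{lemma}

\begin{proof}
Let $X=X_0+\int_0^\cdot ZdB+A$, where $A$ is continuous with total variation $V$
on $[0,T]$. Under each $P$, It\^o's formula for $X^2$ gives
\[
\underline\sigma^2\int_0^T|Z_s|^2ds\le X_*^2+2X_*V
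+2\Big|\int_0^TX_sZ_sdB_s\Big|.
\]
Raise this to the power $p/2$, apply the Burkholder--Davis--Gundy (BDG) and
Cauchy--Schwarz inequalities, and take the supremum over $P$. The result is
\begin{equation}\label{sqrt}
\|Z\|_{H^p}^2\le C\|X\|_{S^p}\big(\|X\|_{S^p}+\|V\|_p+\|Z\|_{H^p}\big).
\end{equation}
Suppose $(Y^n)$ is bounded. For $X=Y^n$ the variation is at most
$V^n=|K_T^n|+\kappa\int_0^T|\phi_s^n|ds$, and the formula for $K^n$ gives
$\|V^n\|_p\le C(1+\|Z^n\|_{H^p})$. By (\ref{sqrt}),
$\|Z^n\|_{H^p}^2\le C(1+\|Z^n\|_{H^p})$. So $\|Z^n\|_{H^p}$ and $\|V^n\|_p$ are
bounded. Applying (\ref{sqrt}) to $X=Y^n-Y^k$, with $V\le V^n+V^k$, we get
$\|Z^n-Z^k\|_{H^p}^2\le C\|Y^n-Y^k\|_{S^p}$.
\end{proof}

The second estimate shows that the terminal value and the defect control $Y$.

\begin{proposition}\label{stab}
Let $F$ satisfy (H1) and (H2), and let $1<p<q$. Suppose that
$(Y^i,Z^i,K^i)\in\Sol_G^q$ has defect $r^i$ for $F$, $i=1,2$. Then
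\[
\|Y^1-Y^2\|_{S^p}\le C\big(\|Y_T^1-Y_T^2\|_q+[r^1-r^2]_q\big),
\]
where $C$ depends only on $p,q,L,T$ and $G$.
\end{proposition}

\begin{proof}
Write $y=Y^1-Y^2$, $z=Z^1-Z^2$, $r=r^1-r^2$ and $R=|y_T|+\int_0^T|r_s|ds$. We may
assume $\|R\|_q<\infty$, so that $R\in L_G^{q'}(\Omega_T)$ for $q'<q$. Fix $t$
and put $\Delta=K_t^1-K_T^1\ge0$.

We first work under a fixed $P\in\PP$. The process
$h=(F(\cdot,Y^1,Z^1)-F(\cdot,Y^2,Z^2))\cdot\dot Q$ equals $by+z\cdot ac$, where
\[
b=\frac{hy}{y^2+|z|^2},\qquad c=\frac{h\,a^{-1}z}{y^2+|z|^2}\qquad(0/0=0).
\]
By (H2), $b$ and $c$ are bounded in terms of $L$ and $G$. Let $\Gamma>0$ solve
$d\Gamma=\Gamma(b\,ds+c\,dB)$ on $[t,T]$ with $\Gamma_t=1$. For each $k\ge1$,
$E_t^P[\Gamma_*^k]$ is bounded by a constant independent of $t$ and $P$. It\^o's
formula gives
\[
d(\Gamma y)=\Gamma(-r\,dQ+dK^1-dK^2)+\Gamma(z+yc)dB .
\]
The last term is a martingale, by the BDG and H\"older inequalities. Since
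$dK^2\le0$, we obtain $y_t\le CE_t^P[\Gamma_*(R+\Delta)]$. H\"older's inequality
and (\ref{dom}) now yield
\begin{equation}\label{underP}
(y_t^+)^p\le C_0\E_t[R^p]+C_0E_t^P[\Delta^p]\quad P\text{-a.s.},
\end{equation}
with $C_0$ independent of $t$ and $P$.

Next we remove the last term. Let
$\eta=(C_0^{-1}(y_t^+)^p-\E_t[R^p])^+\in L_G^1(\Omega_t)$. By (\ref{underP}),
$E^P[\eta]\le E^P[\Delta^p]$ for every $P$. Since $K^1$ is a $G$-martingale,
$\E_t[-\Delta]=0$. Hence, by (\ref{pull}), for every $n\ge1$,
\[
\E[\eta]=\E[\eta-n^{p-1}\Delta]
\le\sup_{P\in\PP}E^P[\Delta^p-n^{p-1}\Delta]\le n^{p-q}\,\E[\Delta^q].
\]
Thus $\eta=0$. Exchanging the two triples, we conclude that
$|y_t|^p\le C_0\E_t[R^p]$ for every $t$. As $y$ is continuous, Lemma \ref{doob}
with an exponent $q'\in(p,q)$ completes the proof.
\end{proof}

\section{Existence and uniqueness of $G$-BSDEs}

In view of Section 3, the task is to construct triples with terminal value $\xi$
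and small defect. We treat $F=0$ first, use that case to produce such triples for
bounded $F$, and then pass to the limit.

\begin{theorem}[Hu, Ji, Peng and Song]\label{main}
Let $\beta>1$, let $\xi\in L_G^\beta(\Omega_T)$, and let $F=(f,g)$ satisfy (H1)
and (H2). Then (\ref{bsde}) has exactly one solution $(Y,Z,K)$, and this solution
belongs to $\Sol_G^\alpha$ for every $1<\alpha<\beta$.
\end{theorem}

\begin{proof}
Two solutions have the same $Y$ by Proposition \ref{stab}. They then have the
same $Z$ and $K$, because under each $P$ a continuous martingale of finite
variation is constant. For existence, write
$\Sol=\bigcap_{1<p<\beta}\Sol_G^p$.

\medskip
\noindent\textbf{Step 1.} \emph{For every $\zeta\in L_G^\beta(\Omega_T)$ there is
$(M,Z,K)\in\Sol$ such that}
\begin{equation}\label{dec}
M_t=\E_t[\zeta]=\E[\zeta]+\int_0^tZ_sdB_s+K_t .
\end{equation}

Fix $1<p<\beta$. Let $\mathcal C$ be the set of $M\in S_G^p$ for which
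$M-\int_0^\cdot ZdB$ is decreasing for some $Z\in H_G^p$. By Lemma \ref{energy}
with $\phi^n=0$, $\mathcal C$ is closed in $S_G^p$. It suffices to show that
$\E_\cdot[\zeta]$ has a version in $\mathcal C$. Indeed, the process $K$ defined
by (\ref{dec}) is then a $G$-martingale by (\ref{sym}), and $(Z,K)$ does not
depend on $p$ by the uniqueness just proved. Since
$|\E_t[\zeta]-\E_t[\zeta']|^p\le\E_t[|\zeta-\zeta'|^p]$, Lemma \ref{doob} and the
closedness of $\mathcal C$ reduce the claim to $\zeta\in L_{ip}(\Omega_T)$.

So let $\zeta=\varphi(X_T)$, where
$X_t=(B_{t\wedge\tau_1},\dots,B_{t\wedge\tau_k})$ for fixed times $\tau_j$, and
$\varphi$ is bounded and Lipschitz. The function
$u(t,x)=\E[\varphi(x+X_T-X_t)]$ is bounded, Lipschitz in $x$ and
$\frac12$-H\"older in $t$. By (\ref{cond}),
\[
u(t,x+X_t)=\E_t[\varphi(x+X_T)].
\]
By (\ref{dom}), this is a $P$-supermartingale for every $x$ and every $P\in\PP$.

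Let $v$ be the convolution of $u$, in $x$ only, with a smooth probability density
supported in $\{|x|\le\varepsilon\}$. Then $N_t=v(t,X_t)$ is an average of these
supermartingales, so it is a $P$-supermartingale too. Also
$|N_t-\E_t[\zeta]|\le C\varepsilon$. Since $\mathcal C$ is closed, it remains to
prove that $N\in\mathcal C$.

The functions $v$ and $\nabla v$ are bounded and uniformly continuous in $(t,x)$,
hence uniform limits of bounded Lipschitz functions. Therefore $N\in S_G^p$ and
\[
Z_t:=\sum_{j=1}^kI_{[0,\tau_j)}(t)\nabla_{x_j}v(t,X_t)
\]
defines an element of $H_G^p$, with $Z_tdB_t=\nabla v(t,X_t)dX_t$. Fix $P$ and
$s<t$. Take equally spaced points $s=s_0<\dots<s_n=t$, and let
$\Delta_i=X_{s_{i+1}}-X_{s_i}$. As $\nabla^2v$ is bounded, Taylor's formula gives
\[
N_{s_{i+1}}=v(s_{i+1},X_{s_i})+\nabla v(s_{i+1},X_{s_i})\cdot\Delta_i+\rho_i,
\qquad|\rho_i|\le C_\varepsilon|\Delta_i|^2 .
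\]
Since $N$ is a supermartingale and $X$ is a martingale,
\[
N_{s_{i+1}}-N_{s_i}\le N_{s_{i+1}}-E_{s_i}^P[N_{s_{i+1}}]
=\nabla v(s_{i+1},X_{s_i})\cdot\Delta_i+\big(\rho_i-E_{s_i}^P[\rho_i]\big).
\]
Sum over $i$ and let $n\to\infty$. The sum of the first terms on the right tends
to $\int_s^tZdB$ in $L^2(P)$. The second terms are orthogonal, so their sum has
second moment at most $\sum_iE^P[\rho_i^2]=O(1/n)$. Thus
$N_t-N_s\le\int_s^tZdB$, and by continuity of the paths $N\in\mathcal C$.

\medskip
\noindent\textbf{Step 2.} \emph{If $F$ is bounded, there are triples in $\Sol$
with $Y_T=\xi$ whose defect $r$ for $F$ is bounded and has $[r]_\beta$
arbitrarily small.}

Let $m=\kappa\sup|F|$, $\delta=T/\ell$ and $t_i=i\delta$, where $\ell\ge1$ is an
integer. Start from $\xi_\ell=\xi$. For $i=\ell,\dots,1$, let
$(\bar Y^i,\bar Z^i,\bar K^i)$ be the triple that Step 1 associates with $\xi_i$,
and set
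\[
\phi_s=F(s,\bar Y_s^i,\bar Z_s^i)\ \text{ for }s\in[t_{i-1},t_i),\qquad
\xi_{i-1}=\xi_i+\int_{t_{i-1}}^{t_i}\phi\,dQ\in L_G^\beta(\Omega_T).
\]
Finally, let $(M,Z,K)$ be the triple associated with
$\xi_0=\xi+\int_0^T\phi\,dQ$, and put $Y=M-\int_0^\cdot\phi\,dQ$. Then
$(Y,Z,K)\in\Sol$ has terminal value $\xi$ and defect $r=\phi-F(\cdot,Y,Z)$.

For $t\in[t_{i-1},t_i]$ we have
\[
Y_t=\E_t\Big[\xi_i+\int_t^{t_i}\phi\,dQ\Big],\qquad \bar Y_t^i=\E_t[\xi_i],
\]
so $|Y_t-\bar Y_t^i|\le m\delta$. On this interval the process
$D=Y-\bar Y^i+m\delta$ therefore satisfies
\[
0\le D\le2m\delta,\qquad D_{t_i}=m\delta,\qquad
dD=-\phi\,dQ+(Z-\bar Z^i)dB+dK-d\bar K^i .
\]
Apply It\^o's formula to $D^2$ under $P\in\PP$. The stochastic integral has mean
zero because $D$ is bounded, and $D\,d\bar K^i\le0$ because $D\ge0$. Hence
\begin{align*}
\underline\sigma^2E^P\Big[\int_{t_{i-1}}^{t_i}|Z-\bar Z^i|^2ds\Big]
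&\le m^2\delta^2
+2E^P\Big[\int_{t_{i-1}}^{t_i}D\,(\phi\,dQ-dK+d\bar K^i)\Big]\\
&\le5m^2\delta^2+4m\delta\,E^P[K_{t_{i-1}}-K_{t_i}].
\end{align*}
The same $K$ and the same $P$ occur for every $i$, so the last terms telescope.
By (\ref{dec}), $E^P[-K_T]=\E[\xi_0]-E^P[\xi_0]\le2(\|\xi\|_1+mT)$. Consequently
\begin{equation}\label{key}
\underline\sigma^2E^P\Big[\sum_{i=1}^\ell\int_{t_{i-1}}^{t_i}
|Z-\bar Z^i|^2ds\Big]\le\big(13m^2T+8m\|\xi\|_1\big)\delta .
\end{equation}
On $[t_{i-1},t_i)$ we have $|r|\le L(m\delta+|Z-\bar Z^i|)$. Taking the supremum
over $P$ in (\ref{key}), we get $[r]_2=O(\sqrt\delta)$. Since $|r|\le2\sup|F|$,
it follows that $[r]_\beta\to0$ as $\delta\to0$.

\medskip
\noindent\textbf{Step 3.} \emph{Passage to the limit.}

Let $F_n$ be the Euclidean projection of $F$ onto the closed ball of radius $n$
about the origin. It satisfies (H1) and (H2) with the same $L$, and
\begin{equation}\label{trunc}
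|F_n|\le|F|,\qquad |F-F_n|\le n^{-\theta}|F|^{1+\theta}\quad(\theta>0).
\end{equation}
By Step 2, there is $(Y^n,Z^n,K^n)\in\Sol$ with $Y_T^n=\xi$ whose defect $r^n$
for $F_n$ is bounded and satisfies $[r^n]_\beta\le1/n$. With
$\phi^n=F_n(\cdot,Y^n,Z^n)+r^n$ we have
\begin{equation}\label{Kn}
K^n=Y^n-Y_0^n+\int_0^\cdot\phi^ndQ-\int_0^\cdot Z^ndB .
\end{equation}

The triple $(0,0,0)$ has defect $-F_n(\cdot,0,0)$ for $F_n$. Comparing with it in
Proposition \ref{stab}, we see that $(Y^n)$ is bounded in $S_G^p$ for every
$1<p<\beta$. Hence $[\phi^n]_p\le c(1+\|Z^n\|_{H^p})$, and by Lemma \ref{energy}
$(Z^n)$ is bounded in $H_G^p$.

For the generator $F$, the $n$th triple has defect
$e^n=\phi^n-F(\cdot,Y^n,Z^n)$. Given $1<q<\beta$, choose $\theta\in(0,1]$ with
$p:=(1+\theta)q<\beta$. By (\ref{trunc}), (H1), (H2) and H\"older's inequality,
\[
[e^n]_q\le\frac1n+\frac C{n^{\theta}}
\big(1+\|Y^n\|_{S^p}+\|Z^n\|_{H^p}\big)^{1+\theta}\longrightarrow0 .
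\]
Proposition \ref{stab} now shows that $Y^n$ converges to some $Y$ in $S_G^\alpha$
for every $1<\alpha<\beta$. By Lemma \ref{energy}, $Z^n$ converges to some $Z$ in
$H_G^\alpha$. Then $[\phi^n-F(\cdot,Y,Z)]_\alpha\to0$ by (H2). By (\ref{Kn}),
$K^n$ converges in $S_G^\alpha$ to
\[
K=Y-Y_0+\int_0^\cdot F(s,Y_s,Z_s)dQ_s-\int_0^\cdot Z_sdB_s .
\]
This limit is decreasing, and it is a $G$-martingale because each $\E_t$ is
continuous on $L_G^1(\Omega_T)$. As $Y_T=\xi$, the triple $(Y,Z,K)\in\Sol$ solves
(\ref{bsde}).
\end{proof}

\begin{remark}
For bounded $F$ the proof also gives a rate. By Proposition \ref{stab} and the
bound $[r]_2=O(\sqrt\delta)$, the process $Y$ constructed in Step 2 is within
$O(\sqrt\delta)$ of the exact solution in $S_G^p$, for $1<p<\min(2,\beta)$. This
requires no modulus of continuity of the data in $(t,\omega)$.
\end{remark}

\renewcommand{\refname}{\large References}

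\end{document}
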